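\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}
\def\cU{\mathcal U}
\def\cR{\mathcal R}
\def\cF{\mathcal F}
\def\PP{\mathsf P}
\def\EE{\mathsf E}
\def\bv{{\bf v}}
\def\ord{\operatorname{ord}}

\begin{document}

\title{On the spacing statistics of the Hardy--Littlewood--P\'olya sequence
and the limit laws for its extreme gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u_1<u_2<\cdots$ be the integers composed of fixed primes $p_1,\dots,p_s$,
for example the numbers $2^a3^b$. Let $G_N(x)$ and $g_N(x)$ be the largest and
the smallest gap between the points $u_1x,\dots,u_Nx$ modulo one. For almost
all $x$ these points are known to have Poissonian pair correlation. We prove the
same for the correlations of all orders, and hence for the distribution of gaps.
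Next we show that $NG_N-\log N$ has the Gumbel limit law and that, for almost
all $x$,
$$
\liminf_{N\to\infty}\frac{NG_N(x)-\log N}{\log\log N}=0,\qquad
\limsup_{N\to\infty}\frac{NG_N(x)-\log N}{\log\log N}=2,
$$
exactly as for independent points. The smallest gap behaves differently:
$N^2g_N$ has an exponential limit law with parameter $\prod_i(1-1/p_i)$ instead
of $1$. The proofs rest on linear forms in $p$-adic logarithms and on the
theorem on sums of $S$-units.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Notations and definitions}

Let $s\ge2$ and let $p_1,\dots,p_s$ be distinct primes. The
{\bf Hardy--Littlewood--P\'olya sequence} $u_1<u_2<\cdots$ lists the elements of
$$
\cU=\{p_1^{a_1}\cdots p_s^{a_s}\;:\;a_1,\dots,a_s\ge0\}.
$$
Put $U_N=\{u_1,\dots,u_N\}$. We study the points $ux$, $u\in U_N$, on the circle
$\TT=\RR/\ZZ$. The symbols $\PP$ and $\EE$ denote Lebesgue measure and
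integration in $x\in[0,1)$, and $\|y\|$ is the distance from $y$ to $\ZZ$.

In 1967, Furstenberg \cite{Fu} proved that $(u_nx)$ is dense in $\TT$ for every
irrational $x$. An effective version was obtained in \cite{BLMV}. In 1994,
Philipp \cite{Ph} proved that for almost all $x$ the discrepancy of the first
$N$ points is $O(\sqrt{N^{-1}\log\log N})$. See \cite{FQQ} for a survey. Here we
are interested in the much finer scale $1/N$.

For $k\ge2$ and a continuous real function $f$ on $\RR^{k-1}$ with compact
support, let $F({\bf y})=\sum_{{\bf m}\in\ZZ^{k-1}}f(N({\bf y}+{\bf m}))$ and
\begin{equation}\label{Rk}
R_k(f,N,x)=\frac1N\sum_{\bv}F\big((v_1-v_k)x,\dots,(v_{k-1}-v_k)x\big),
\end{equation}
where $\bv=(v_1,\dots,v_k)$ runs over the tuples of distinct elements of $U_N$.

\medskip
{\it Definition 1.} The sequence $(u_nx)$ has {\it Poissonian correlations of
order $k$} if $R_k(f,N,x)\to\int f$ for all such $f$.

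\medskip
For a lacunary sequence of integers and almost all $x$, the correlations of all
orders are Poissonian by a theorem of Rudnick and Zaharescu \cite{RZ}. Chaubey
and Yesha \cite{CY} extended this to real lacunary sequences. Our sequence is not
lacunary, since it has about $N^{1-1/s}$ terms in $[u_N/2,u_N]$. The case $k=2$
follows from the additive energy criterion of Aistleitner, Larcher and Lewko
\cite{ALL}. To our knowledge, the cases $k\ge3$ and the distribution of gaps have
remained open.

\medskip
{\it Definition 2.} The points $ux$, $u\in U_N$, divide $\TT$ into $N$ arcs,
whose lengths are called the {\it gaps}. The largest gap is denoted by $G_N(x)$
and the smallest by $g_N(x)$.

\medskip
For $N$ independent uniform points it is classical (see, e.g., \cite{Da}) that
\begin{equation}\label{iid}
\PP(NG_N-\log N\le t)\to\exp(-e^{-t}),\qquad \PP(N^2g_N>t)\to e^{-t}.
\end{equation}
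In 1981, Devroye \cite{De} proved for such points that
$(NG_N-\log N)/\log\log N$ almost surely has lower limit $0$ and upper limit $2$.

For lacunary sequences and almost all $x$, Chow and Technau \cite{CT} proved that
$NG_N\ll(\log N)^{3+\epsilon}$, and Stefanescu \cite{St} lowered the exponent to
$2+\epsilon$. Peres and Yang \cite{PY} found the order $\log N$ for lacunary
sequences of integers, with constant $1$ when each term divides the next. For
the sequence $(u_n)$, Philipp's theorem gives only $NG_N\ll N^{1/2+\epsilon}$.

\subsection{Main results}

{\bf Theorem 1.} {\it Let $k\ge2$, $\epsilon>0$ and
$f\in C_c^\infty(\RR^{k-1})$. For almost all $x$,
$$
R_k(f,N,x)=\int f+O(N^{-1/2+\epsilon}).
$$
Consequently, for almost all $x$ the sequence $(u_nx)$ has Poissonian
correlations of all orders, and for every $t\ge0$ the proportion of gaps
exceeding $t/N$ tends to $e^{-t}$.}

\medskip\noindent
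{\bf Theorem 2.} {\it For every real $t$,
\begin{equation}\label{gumbel}
\lim_{N\to\infty}\PP\big(NG_N(x)-\log N\le t\big)=\exp(-e^{-t}).
\end{equation}
Moreover, for almost all $x$,}
\begin{equation}\label{as}
\liminf_{N\to\infty}\frac{NG_N(x)-\log N}{\log\log N}=0,\qquad
\limsup_{N\to\infty}\frac{NG_N(x)-\log N}{\log\log N}=2.
\end{equation}

\noindent
{\bf Theorem 3.} {\it For every $t>0$,}
$$
\lim_{N\to\infty}\PP\big(N^2g_N(x)>t\big)=e^{-\theta t},\qquad
\theta=\prod_{i=1}^s\Big(1-\frac1{p_i}\Big).
$$

For the numbers $2^a3^b$ we have $\theta=1/3$. So the smallest gap is, in
distribution, three times as large as in \eqref{iid}.

\medskip\noindent
{\bf Remark 1.} The factor $\theta$ appears because small gaps come in families:
if $ux$ and $vx$ are very close, then so are $p_iux$ and $p_ivx$. Long gaps near
$y$ and near $p_iy$ are also positively correlated, but Lemma 6 shows that this
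effect is too weak to change the limit law.

\medskip\noindent
{\bf Remark 2.} Theorem 2 does not follow from correlations of bounded order. It
requires an asymptotic formula for the probability, of size about $1/N$, that an
arc of length about $N^{-1}\log N$ is empty. We obtain it by conditioning on
$p_1^ax$ modulo one, which leads to congruences modulo powers of $p_1$. Yu's
theorem turns these congruences into equalities. This use of Yu's theorem is due
to Levin \cite[Corollary 1]{Le}, who applied it to the discrepancy of Halton's
sequence.

\medskip
The paper is organized as follows. Section 2 contains elementary estimates and
the two Diophantine tools. In Section 3 we find the probability that given arcs
are empty (Lemma 4) and compute the moments of the number of long gaps.
Section 4 completes the proofs of the three theorems.

\section{Beginning of the proofs}
\subsection{Preliminary estimates}

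From now on $N$ is large, $\ord$ means $\ord_{p_1}$, and
$$
L=\log N,\qquad V=[L^3],\qquad Q=\exp(\sqrt L).
$$
Thus $Q=N^{o(1)}$, while $Q$ exceeds every fixed power of $L$. Implied constants
may depend on the primes and on the parameters that are fixed as $N\to\infty$.

Counting exponent vectors in a simplex gives $\#(\cU\cap[1,X])\asymp(\log X)^s$.
Hence $\log u_N\asymp N^{1/s}$ and
\begin{equation}\label{slice}
\#\{u\in U_N:\ord_{p_i}u=a\}\ll N^{1-1/s}\qquad\text{for all }i\text{ and }a.
\end{equation}

For positive integers $u,v$ put $m(u,v)=\max(u,v)/\gcd(u,v)$. Let $\cR$ be the
set of coprime pairs $(a,b)\in\cU^2$ other than $(1,1)$. We have
$\max(a,b)\ge\sqrt{ab}$, and the series $\sum_{a\in\cU}a^{-1/4}$ converges.
Therefore
\begin{equation}\label{ratios}
\sum_{(a,b)\in\cR}\frac1{\max(a,b)}<\infty,\qquad
\sum_{(a,b)\in\cR,\ \max(a,b)>Q}\frac1{\max(a,b)}\ll Q^{-1/2}.
\end{equation}

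We identify a real interval of length less than $1$ with the corresponding arc.

\medskip\noindent
{\bf Lemma 1.} {\it Let $u,v$ be positive integers, with $u/v=a/b$ in lowest
terms. Let $I,J$ be arcs, and let $\nu$ be the number of integers in the interval
$bI-aJ$. Then
\begin{equation}\label{pair1}
\PP(ux\in I,\ vx\in J)\le\nu\min\big(|I|/a,\ |J|/b\big).
\end{equation}
In particular,}
\begin{equation}\label{pair2}
\PP(ux\in I,\ vx\in J)\le\frac{\max(|I|,|J|)}{m(u,v)}+2|I||J|.
\end{equation}
{\bf Proof.} The point $z=\gcd(u,v)x$ is uniform on $\TT$, and $(ux,vx)=(az,bz)$.
The map $z\mapsto(az,bz)$ is injective, with image
$\{(\xi,\eta):b\xi-a\eta\in\ZZ\}$. This image meets $I\times J$ in at most $\nu$
segments. Along each of them $z$ runs over an interval of length at most
$\min(|I|/a,|J|/b)$. This proves \eqref{pair1}. Since $\nu\le1+b|I|+a|J|$, we get
\eqref{pair2}. \qed

\medskip
We will also use Selberg's polynomials \cite[Chapter 1]{Mo}. For an arc $I$ and
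an integer $H\ge1$ there are trigonometric polynomials $S_I^\pm$ of degree at
most $H$ with
\begin{equation}\label{selberg}
S_I^-\le{\bf 1}_I\le S_I^+,\qquad \int_\TT(S_I^+-S_I^-)=\frac2{H+1}.
\end{equation}
Every Fourier coefficient of $S_I^+-S_I^-$ is at most $2/(H+1)$ in absolute
value. Hence $0\le S_I^+\le5$.

\subsection{Linear forms in $p$-adic logarithms}

{\bf Theorem A} (Yu \cite[Theorem 1]{Yu}, rational case). {\it Let $p$ be a
prime. Let $\alpha_1,\dots,\alpha_n$ be non-zero rationals with
$\ord_p\alpha_j=0$, whose numerators and denominators are bounded in absolute
value by $A_j\ge3$. Let $b_1,\dots,b_n$ be integers with $|b_j|\le B$, where
$B\ge3$. If $\alpha_1^{b_1}\cdots\alpha_n^{b_n}\ne1$, then}
$$
\ord_p(\alpha_1^{b_1}\cdots\alpha_n^{b_n}-1)\le
C(n,p)\log A_1\cdots\log A_n\log B.
$$

\noindent
{\bf Corollary 1.} {\it Let $u,v\in U_{N^2}$, and let $h,k$ be integers with
$|h|,|k|\le N^5$ and $hu+kv\ne0$. Then
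$$
\ord(hu+kv)<\max(\ord u,\ord v)+V.
$$
If $hk\ne0$, the maximum may be replaced by the minimum.}

\medskip\noindent
{\bf Proof.} A non-zero $h$ has $\ord h\ll L$, and the same holds for $k$. So the
assertion is clear if $hk=0$ or if $\ord(hu)\ne\ord(kv)$. In the remaining case
$\ord(kv)=\min(\ord u,\ord v)+O(L)$ and
$$
-\frac{hu}{kv}=\alpha\,p_2^{b_2}\cdots p_s^{b_s}\ne1.
$$
Here $\ord\alpha=0$, the numerator and denominator of $\alpha$ are at most $N^5$,
and $|b_i|\ll N$. Theorem A gives $\ord(hu+kv)-\ord(kv)\ll L^2$. \qed

\subsection{Sums of $S$-units}

For a non-zero integer $n$, let $n^*$ be the largest divisor of $n$ coprime to
$p_1\cdots p_s$. A vanishing sum is called {\it minimal} if no proper non-empty
subsum vanishes.

\medskip\noindent
{\bf Theorem B} (Evertse \cite[Corollary 1]{Ev}; see also \cite{PS}). {\it For
each $k\ge2$ there are only finitely many minimal vanishing sums
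$x_1+\cdots+x_k=0$ of non-zero integers such that $\gcd(x_1,\dots,x_k)=1$ and
$x_1^*\cdots x_k^*\le\max_i|x_i|^{1/2}$.}

\medskip
Fix an integer $K\ge4$. We call $u,v\in\cU$ {\it close} if $m(u,v)\le N^{7K}$.
Each $u$ is close to $O(L^s)$ elements. The {\it clusters} of a finite subset of
$\cU$ are its connected components under this relation.

\medskip\noindent
{\bf Corollary 2.} {\it Let $h_1v_1+\cdots+h_kv_k=0$ be a minimal vanishing sum,
with $k\le K$, $v_i\in\cU$ and integers $0<|h_i|\le N^3$. Then the $v_i$ are
pairwise close.}

\medskip\noindent
{\bf Proof.} Divide the terms $h_iv_i$ by their greatest common divisor and call
the quotients $x_i$. Then $x_i^*\le N^3$. By Theorem B, $\max|x_i|\le N^{6K}$ for
large $N$. It remains to note that $v_i/v_j=x_ih_j/(x_jh_i)$. \qed

\medskip\noindent
{\bf Lemma 2.} {\it Let a set of at most $K$ elements of $\cU$ be partitioned
into sets $W_1,\dots,W_j$, each a union of clusters. Let $T_i$ be a trigonometric
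polynomial in the variables $vx$, $v\in W_i$, of degree at most $N^3$ in each
variable. Then $\EE(T_1\cdots T_j)=\EE T_1\cdots\EE T_j$.}

\medskip\noindent
{\bf Proof.} We may assume that the $T_i$ are monomials. A vanishing sum
$\sum h_vv$ splits into minimal ones. By Corollary 2 each of these lies in one
cluster. Hence the sum vanishes if and only if its part over every $W_i$
vanishes. \qed

\section{Applications of the theorem on $p$-adic logarithms}
\subsection{Conditional distribution of two points}

Let $\cF_a$ be the family of measurable subsets of $\TT$ with period $p_1^{-a}$.
An event that depends only on points $ux$ with $\ord u\ge a$ belongs to $\cF_a$.

\medskip\noindent
{\bf Lemma 3.} {\it Let $u,v\in U_{N^2}$, possibly equal. Let
$a\ge\max(\ord u,\ord v)+V$ and $\Omega\in\cF_a$. For all arcs $I,J$,}
$$
\PP\big(\Omega\cap\{ux\in I,\ vx\in J\}\big)
=\PP(\Omega)\big(\PP(ux\in I,\ vx\in J)+O(N^{-5})\big).
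$$
{\bf Proof.} Take $H=N^5$ in \eqref{selberg}. Evaluate ${\bf 1}_I,S_I^\pm$ at $ux$
and ${\bf 1}_J,S_J^\pm$ at $vx$. Put
$$
T^+=S_I^+S_J^+,\qquad T^-=S_I^-S_J^++S_I^+S_J^--S_I^+S_J^+.
$$
Using $(S_I^+-{\bf 1}_I)(S_J^+-{\bf 1}_J)\ge0$, we get
$T^-\le{\bf 1}_I{\bf 1}_J\le T^+$. Also $\EE(T^+-T^-)\le20/H$.

The frequencies of $T^\pm$, as functions of $x$, are numbers $hu+kv$ with
$|h|,|k|\le H$. By Corollary 1, such a number is divisible by $p_1^a$ only if it
is zero. All frequencies of ${\bf 1}_\Omega$ are divisible by $p_1^a$. Therefore
$\EE({\bf 1}_\Omega T^\pm)=\PP(\Omega)\,\EE T^\pm$, and Lemma 3 follows. \qed

\subsection{The main lemma}

Let $N\le N'\le N^2$. We will need $N'>N$ only in Lemma 7. Put
$$
\ell_u=5L/N\quad(u\in U_N),\qquad \ell_u=5L/N'\quad(u\in U_{N'}\setminus U_N).
$$
The successive conditioning in the next proof follows the pattern of the local
lemma \cite{EL} and of the proof of Janson's inequality in \cite{BS}.

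\medskip\noindent
{\bf Lemma 4.} {\it Fix $r\ge1$. For each $u\in U_{N'}$, let $I_u$ be a union of
at most $r$ disjoint arcs, each of length at most $\ell_u$; it may be empty. Put
$A_u=\{x:ux\in I_u\}$ and
$$
\Delta=\sum_{u<v,\ m(u,v)\le Q}\PP(A_u\cap A_v).
$$
Then, for some $\vartheta\in[0,1]$,}
$$
\PP(\text{no }A_u\text{ occurs})
=\exp\Big(-\sum_u|I_u|+\vartheta\Delta+O(Q^{-1/3})\Big).
$$
{\bf Proof.} We have $\sum\ell_u\le10L$, and $\ell_u\ge\ell_v$ for $u<v$. If
$m(u,v)\le Q$, then $\nu\le1$ in \eqref{pair1} for the arcs in question. Hence
$\Delta\ll L$ by \eqref{ratios}.

List the elements of $U_{N'}$ as $w_1,w_2,\dots$ so that $\ord w_n$ is
non-increasing. In this proof we abbreviate the subscript $w_n$ to $n$. Let
$\Omega_n$ be the event that none of $A_1,\dots,A_n$ occurs. Put
$Z_n=\PP(\Omega_n)$, $Z_0=1$ and $q_n=1-Z_n/Z_{n-1}$.

Given $n$, let $a=\ord w_n$. Let $n'$ and $n''$ be the numbers of indices $j$ with
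$\ord w_j\ge a+V$ and with $\ord w_j\ge a+2V$. Then
$\Omega_{n'}\in\cF_{a+V}$ and $\Omega_{n''}\in\cF_{a+2V}$. By \eqref{slice},
applied to $N$ and to $N'$,
\begin{equation}\label{window}
\sum_{n''<j\le n}\ell_j\ll\kappa,\qquad\text{where }\kappa=VLN^{-1/s}.
\end{equation}
The event $A_n\cap\Omega_{n-1}$ is contained in $A_n\cap\Omega_{n'}$. The
difference is covered by the events $A_n\cap A_j\cap\Omega_{n''}$ with $n'<j<n$.
For these $j$ we have $\ord w_j<a+V$. So Lemma 3 gives
\begin{align}
Z_{n-1}-Z_n&\le Z_{n'}\big(|I_n|+O(N^{-5})\big),\label{up}\\
Z_{n-1}-Z_n&\ge Z_{n'}\big(|I_n|-O(N^{-5})\big)
-Z_{n''}\sum_{n'<j<n}\big(\PP(A_n\cap A_j)+O(N^{-5})\big).\label{low}
\end{align}

We claim that $q_n\le2r\ell_n$ for all $n$. Suppose that this holds for all
smaller indices. Then $Z_{n-1}>0$ and, by \eqref{window},
$$
Z_{n-1}\le Z_{n'}\le Z_{n''}\le(1+O(\kappa))Z_{n-1}.
$$
Now \eqref{up} gives the claim for $n$. Thus the last display holds for every
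$n$. Divide \eqref{up} and \eqref{low} by $Z_{n-1}$ and sum over $n$. We obtain
$$
\sum_n|I_n|-(1+O(\kappa))\Delta'-O(L\kappa)\le\sum_nq_n\le\sum_n|I_n|+O(L\kappa),
$$
where $\Delta'=\sum_n\sum_{n'<j<n}\PP(A_n\cap A_j)$.

The pairs with $m(w_n,w_j)\le Q$ contribute at most $\Delta$ to $\Delta'$. By
\eqref{pair2}, \eqref{ratios} and \eqref{window}, the other pairs contribute
$O(LQ^{-1/2}+L\kappa)$. Finally $\sum q_n^2\ll L^2/N$, and the required
probability equals $\prod(1-q_n)$. This proves Lemma 4. \qed

\subsection{Empty arcs}

Put $\ell_0=5L/N$. By an {\it arc at $y$} we mean an arc of length at most
$\ell_0$ contained in $[y-\ell_0,y+\ell_0]$. A set is {\it empty} if it contains
no point $ux$ with $u\in U_N$. We say that $(a,b)\in\cR$ {\it links} $y$ to $y'$
if
$$
\max(a,b)\le Q\qquad\text{and}\qquad\|by-ay'\|\le2Q\ell_0.
$$
A point $y$ is {\it singular} if $\|hy\|\le4Q^2\ell_0$ for some integer
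$1\le h\le Q^2$. Otherwise it is {\it regular}.

A regular point $y$ is not linked to any $y'$ with $\|y-y'\|\le2\ell_0$, as one
sees by taking $h=|b-a|$. In particular it is not linked to itself. Moreover, at
most one pair links it to a given $y'$: for two pairs, take
$h=|a_2b_1-a_1b_2|$.

Let $I$ be an arc at $y$ and $J$ an arc at $y'$. Suppose that $u/v=a/b$, where
$(a,b)\in\cR$ and $\max(a,b)\le Q$. From \eqref{pair1} we get
\begin{equation}\label{link}
\PP(ux\in I,\ vx\in J)\le
\begin{cases}
\frac12\max(|I|,|J|),&\text{if $(a,b)$ links $y$ to $y'$},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}

\noindent
{\bf Lemma 5.} {\it Let $J_1,\dots,J_r$ be disjoint arcs at regular points
$y_1,\dots,y_r$, and let $J$ be their union.

{\rm(a)} If no two of the $y_i$ are linked, then
$\PP(J\text{ is empty})=e^{-N|J|}(1+O(Q^{-1/3}))$.

{\rm(b)} If all the arcs have length $\ell$ and exactly $c$ unordered pairs
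$\{y_i,y_j\}$ are linked, then $\PP(J\text{ is empty})\ll e^{-(r-c/2)N\ell}$.

{\rm(c)} There is $c_0>0$ such that $\PP(I\text{ is empty})\ll e^{-c_0N|I|}$ for
every arc $I$ of length at most $\ell_0$, in any position.}

\medskip\noindent
{\bf Proof.} Apply Lemma 4 with $N'=N$ and $I_u=J$. By \eqref{link}, we have
$\Delta=0$ in case (a). In case (b), each linked pair determines one ratio $u/v$,
and at most $N$ pairs $(u,v)$ have this ratio. So $\Delta\le cN\ell/2$.

For (c), use \eqref{ratios} to fix $n$ with $\sum_{\cR}\max(a,b)^{-n}\le1/2$. The
number $M$ of $n$-th powers in $U_N$ satisfies $M\gg N$. Take $I_u=I$ for these
$u$, and $I_u=\emptyset$ for the others. By \eqref{pair1}, $\Delta\le M|I|/2$.
Now (c) follows from Lemma 4. \qed

\subsection{The number of long gaps}

Let $D=N\lceil L\rceil$ and $\eta=N/D$. The points $j/D$ of $\TT$ are called
{\it grid points}. Let $\ell$ be a multiple of $1/D$ such that $\lambda=N\ell$
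satisfies
\begin{equation}\label{range}
|\lambda-L|\le3\log L.
\end{equation}
For a grid point $y$, let $H_y$ be the event that $[y,y+\ell)$ is empty and
$[y-1/D,y+\ell)$ is not. Let $X$ be the number of regular grid points $y$ for
which $H_y$ occurs.

For an integer $h\ge1$, an inequality $\|hy-\gamma\|\le\delta$ holds for at most
$2\delta D+h$ grid points $y$. Hence there are at most $N^{o(1)}$ singular grid
points, and any point is linked to at most $N^{o(1)}$ grid points.

If $X\ge1$, then $G_N\ge\ell$. If some gap exceeds $\ell+1/D$, then $H_y$ occurs
for the first grid point $y$ inside that gap. Applying Lemma 5(c) to the singular
grid points, we obtain
\begin{equation}\label{sandwich}
\PP(G_N>\ell+1/D)-O(N^{-c_0/2})\le\PP(X\ge1)\le\PP(G_N\ge\ell).
\end{equation}

\noindent
{\bf Lemma 6.} {\it Let
$\mu=De^{-\lambda}(1-e^{-\eta})=Ne^{-\lambda}(1+O(1/L))$. For fixed $r\ge1$,
uniformly in the range \eqref{range},}
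$$
\EE\,X(X-1)\cdots(X-r+1)=\mu^r\big(1+O(Q^{-1/4})\big).
$$
{\bf Proof.} The left side is the sum of $\PP(H_{y_1}\cap\cdots\cap H_{y_r})$ over
ordered tuples of distinct regular grid points. The events $H_y$ and $H_{y'}$ are
incompatible if $1/D\le\|y-y'\|\le\ell$. So we may restrict the sum to tuples for
which the arcs $[y_i-1/D,y_i+\ell)$ are disjoint.

Consider first the tuples with no linked pair. Their number is
$D^r(1+O(N^{-1/2}))$. The indicator of $H_y$ is the difference of two indicators
of emptiness. Expanding the product and using Lemma 5(a), we get
\begin{align*}
\PP(H_{y_1}\cap\cdots\cap H_{y_r})
&=\sum_{j=0}^r(-1)^j\binom rje^{-r\lambda-j\eta}\big(1+O(Q^{-1/3})\big)\\
&=(\mu/D)^r\big(1+O(Q^{-1/4})\big).
\end{align*}

Next consider the tuples whose graph of links has $c_1$ isolated vertices and
$c_2\ge1$ other components. There are at most $N^{c_1+c_2+o(1)}$ of them. Keep
the isolated vertices and one linked pair from each other component. By
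Lemma 5(b), the probability is $O(e^{-(c_1+3c_2/2)\lambda})$. Hence all these
tuples contribute at most $N^{-1/2+o(1)}$. Since $\mu\gg L^{-3}$, Lemma 6
follows. \qed

\subsection{Two values of $N$}

Fix $0<\tau<2$ and $0<\gamma<1$. Let $X_N$ be the variable $X$ formed with the
least admissible $\lambda\ge L+\tau\log L$.

\medskip\noindent
{\bf Lemma 7.} {\it Uniformly for $N(1+L^{\gamma-1})\le N'\le N^2$,}
$$
\EE(X_NX_{N'})\le(1+o(1))\,\EE X_N\,\EE X_{N'}.
$$
{\bf Proof.} We mark the objects attached to $N'$ by a prime, but links between
$y$ and $y'$ always refer to $N$. Note that $Q'\ge Q$ and $\ell_0'\le\ell_0$. The
function $(\log t+\tau\log\log t)/t$ is eventually decreasing, and so
\begin{equation}\label{saving}
N\ell'\le L-L^\gamma/2.
\end{equation}
In particular $\ell'\le\ell$.

Let $y$ and $y'$ be regular grid points for $N$ and $N'$ respectively. Put
$J=[y,y+\ell)$ and $J'=[y',y'+\ell')$. By Lemma 6, it suffices to show that the
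average of
$$
\omega(y,y')=\frac{\PP(H_y\cap H'_{y'})}{(\mu/D)(\mu'/D')}
$$
over all such pairs is at most $1+o(1)$. The denominator is
$\gg L^{-2}e^{-\lambda-\lambda'}$. We apply Lemma 4 in three cases. By regularity
and \eqref{link}, only the pairs with one point at $y$ and one at $y'$ can
contribute to $\Delta$.

{\it Case 1: $y,y'$ are not linked and $\|y-y'\|>2\ell_0$.} Take $I_u=J\cup J'$
for $u\in U_N$, and $I_u=J'$ for the other $u$. Then $\Delta=0$. The same holds
if $J$ is extended to the left by $1/D$, or $J'$ by $1/D'$, or both. Expanding as
in Lemma 6, we get $\omega=1+O(Q^{-1/4})$.

{\it Case 2: $y,y'$ are linked.} The proportion of such pairs is at most
$N^{-1+o(1)}$. Here $\|y-y'\|>2\ell_0$, so the arcs are disjoint. With the same
sets $I_u$, \eqref{link} gives $\Delta\le N\ell/2$. Hence
$\omega\ll L^2e^{\lambda/2}=N^{1/2+o(1)}$.

{\it Case 3: $\|y-y'\|\le2\ell_0$.} The proportion of such pairs is $O(L/N)$, and
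they are not linked. Take $I_u=J$ for $u\in U_N$, and $I_u=J'$ for the other $u$.
Then $\Delta=0$ and $\sum|I_u|=\lambda+\lambda'-N\ell'$. By \eqref{saving},
$\omega\ll L^2N\exp(-L^\gamma/2)$.

Cases 2 and 3 contribute $o(1)$ to the average. This proves Lemma 7. \qed

\section{Completion of the proofs}
\subsection{Proof of Theorem 1}

We use the method of moments. Results on $S$-unit equations were applied to the
moments of sums over this sequence by Philipp \cite{Ph}.

Fix $q\ge1$ and take $K=2qk$ in Section 2.3. Denote the summand in \eqref{Rk} by
$\xi_\bv$, and put $T=\sum\xi_\bv=NR_k(f,N,x)$. Since $f$ is smooth, truncating
the Fourier series of $F$ at degree $N^2$ changes $F$ uniformly by $O(N^{-A})$,
for any fixed $A$. Hence Lemma 2 applies to products of at most $2q$ functions
$\xi_\bv$, with an error $O(N^{-A})$. We take $A=K+1$, so that these errors remain
$o(1)$ after summation.

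There is $C$ such that $\xi_\bv\ne0$ implies $\|(v-v')x\|\le C/N$ for all entries
$v,v'$ of $\bv$. By \eqref{selberg}, the indicator of $[-C/N,C/N]$ has a majorant
$\Phi\ge0$ of degree at most $N$ with $\int\Phi\ll1/N$.

\medskip
{\it Step 1. Removing leaves.} Take a set of at most $K$ elements of $U_N$, and a
forest whose vertices are its clusters. Represent each edge by a pair $(v,v')$ of
elements of the two clusters. If the forest has $\rho$ edges, then
\begin{equation}\label{forest}
\EE\prod_{\text{edges}}\Phi((v-v')x)=\Big(\int\Phi\Big)^{\rho}\ll N^{-\rho}.
\end{equation}
Indeed, a leaf occurs in only one factor, and through a single element. By
Lemma 2 this factor may be replaced by its constant term. Then we delete the leaf
and continue.

\medskip
{\it Step 2. The expectation.} There are $N^k+O(N^{k-1}L^s)$ tuples $\bv$ with $k$
clusters. For them Lemma 2 gives $\EE\xi_\bv=N^{1-k}\int f+O(N^{-A})$.

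There are $O(N^cL^{sk})$ tuples with $c<k$ clusters. For such a tuple, choose a
tree on its clusters, and two distinct entries $v,v'$ in one cluster. Up to a
constant, $|\xi_\bv|$ is bounded by the product in \eqref{forest} times
$\Phi((v-v')x)$. Removing leaves until only the chosen cluster is left, we get
$\EE|\xi_\bv|\ll N^{-c}$. Therefore
\begin{equation}\label{mean}
\EE T=N\int f+O(L^{sk}).
\end{equation}

{\it Step 3. The moments.} We have
$$
\EE(T-\EE T)^{2q}=\sum_{\bv_1,\dots,\bv_{2q}}
\EE\prod_{i=1}^{2q}(\xi_{\bv_i}-\EE\xi_{\bv_i}).
$$
Join the indices $i$ and $j$ if some entry of $\bv_i$ is close to some entry of
$\bv_j$. By Lemma 2, the expectation factors over the connected components of
this graph. A component with one index gives the factor zero. So we need consider
only graphs with at most $q$ components.

Let $B$ be a component, and suppose that the entries of its tuples form $c$
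clusters. For $B'\subseteq B$, join two of these clusters if both meet the same
$\bv_i$ with $i\in B'$. Let $\rho(B')$ be the number of edges in a spanning forest
of the resulting graph. The function $\rho$ is subadditive, and $\rho(B)=c-1$. By
\eqref{forest}, $\EE\prod_{i\in B'}|\xi_{\bv_i}|\ll N^{-\rho(B')}$. Expanding the
product, we obtain
$$
\EE\prod_{i\in B}(\xi_{\bv_i}-\EE\xi_{\bv_i})\ll N^{1-c}.
$$
The number of families $(\bv_i)_{i\in B}$ with $c$ clusters is $O(N^cL^{sK})$.
Hence
$$
\EE(T-\EE T)^{2q}\ll(NL^{sK})^q.
$$

Taking $q>1/\epsilon$, we get $\PP(|T-\EE T|>N^{1/2+\epsilon})\ll N^{-2}$. The
first assertion now follows from \eqref{mean} and the Borel--Cantelli lemma.
Approximation from above and below by a countable family of smooth functions
gives Poissonian correlations of all orders for almost all $x$. These imply the
exponential distribution of gaps by \cite[Appendix A]{KR}. Theorem 1 is proved.
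\qed

\subsection{Proof of Theorem 2}

Admissible values of $\lambda$ are spaced by $\eta\le1/L$. Let
$\lambda=L+t+O(1/L)$. Then $\mu\to e^{-t}$. By Lemma 6, $X$ converges in
distribution to a Poisson variable with mean $e^{-t}$. We apply \eqref{sandwich}
once with $\lambda>L+t$ and once with $\lambda+\eta\le L+t$. This gives
\eqref{gumbel}.

We turn to \eqref{as}. Write $Y_N=(NG_N-L)/\log L$ and fix $0<\epsilon<1$.

\medskip
{\it Step 1. The upper limit is at most $2$ and the lower limit is $0$.} Take
$\lambda=L+(2+\epsilon)\log L+O(1/L)$. By \eqref{sandwich} and Lemma 6 with $r=1$,
$$
\PP(Y_N>2+\epsilon)\ll L^{-2-\epsilon}.
$$
Next take $\lambda=L-\epsilon\log L+O(1/L)$, so that $\mu\asymp L^\epsilon$. By
Lemma 6, $\EE(X-\mu)^{2q}$ differs by $o(1)$ from the same moment of a Poisson
variable with mean $\mu$. The latter is $O(\mu^q)$. Hence
$\PP(X=0)\ll\mu^{-q}$. With $q\ge3/\epsilon$ we get
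$$
\PP(Y_N<-\epsilon)\ll L^{-3}.
$$
Both bounds are summable along $N_j=[\exp\sqrt j\,]$. The function $G_N$ is
non-increasing in $N$, and $N_{j+1}/N_j=1+O(1/\log N_j)$. By the Borel--Cantelli
lemma, for almost all $x$,
$$
\liminf Y_N\ge-\epsilon\qquad\text{and}\qquad\limsup Y_N\le2+\epsilon.
$$
Here $\epsilon$ is arbitrary. By \eqref{gumbel}, $Y_N\to0$ in measure, and hence
almost everywhere along a subsequence. So the lower limit equals $0$.

\medskip
{\it Step 2. The upper limit is at least $2$.} Fix $1<\tau<2$. Choose
$1/2<\alpha<1/\tau$ and $0<\gamma<2-1/\alpha$, and now put
$N_j=[\exp(j^\alpha)]$. If $n$ is large and $n\le i<j<2n$, then the pair
$(N_i,N_j)$ satisfies the hypothesis of Lemma 7. Let
$$
W_n=\sum_{n\le j<2n}X_{N_j}.
$$
By Lemma 6, $\EE X_{N_j}^2\ll\EE X_{N_j}\asymp j^{-\alpha\tau}$. So
$\EE W_n\to\infty$, and Lemma 7 gives $\EE W_n^2\le(1+o(1))(\EE W_n)^2$. Hence
$\PP(W_n>0)\to1$. It follows that, for almost all $x$, we have $W_n>0$ for
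infinitely many $n$. Since $X_N\ge1$ implies $Y_N\ge\tau$, we get
$\limsup Y_N\ge\tau$. Theorem 2 is proved. \qed

\subsection{Proof of Theorem 3}

Let $\delta=t/N^2$ and take $K=4$ in Section 2.3. We count only the first member
of each family of small gaps, which is the declumping device of \cite{AGG}. For
$u>v$ in $U_N$, let $B_{u,v}$ be the event that
$$
|(u-v)x-n|\le\delta\quad\text{for some integer $n$ coprime to }\gcd(u,v).
$$
Then $g_N\le\delta$ if and only if some $B_{u,v}$ occurs. Indeed, take a pair with
$\|(u-v)x\|\le\delta$ and with $u$ minimal. If the nearest integer $n$ had a prime
factor in common with $\gcd(u,v)$, we could divide $u$, $v$ and $n$ by it.

Let $d$ be the product of the primes dividing $\gcd(u,v)$, and let $w=(u-v)/d$.
The event $B_{u,v}$ says that $wx$ lies in a union of $\varphi(d)$ disjoint arcs
of length $2\delta/d$. By \eqref{slice}, $d=p_1\cdots p_s$ for all but
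$O(N^{2-1/s})$ pairs.

We discard the close pairs. The total probability of their events is
$O(NL^s\delta)=o(1)$. For the remaining pairs,
\begin{equation}\label{total}
\sum\PP(B_{u,v})=(1+o(1))\,\frac{N^2}2\cdot2\delta\theta\to\theta t.
\end{equation}

{\it Step 1. Two events.} We claim that, for two distinct remaining pairs,
\begin{equation}\label{two}
\PP(B_{u,v}\cap B_{u',v'})\le12\delta^2.
\end{equation}
Let $(u-v)/(u'-v')=a/b$ in lowest terms. If $\max(a,b)\ge1/(2\delta)$, then
\eqref{two} follows from \eqref{pair2}. Suppose that $\max(a,b)<1/(2\delta)$, and
consider the equation
$$
bu-bv-au'+av'=0.
$$
Since $u$ and $v$ are not close, Corollary 2 shows that this sum is not minimal.
The only way it can split is $bu=au'$, $bv=av'$. The pairs are distinct, so we may
assume by symmetry that $a>1$. Note that $a$ divides $\gcd(u,v)$. If both events
occur, with integers $n$ and $n'$, then $|bn-an'|\le(a+b)\delta<1$. Hence $a$
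divides $n$, which is a contradiction. So the two events are disjoint, and
\eqref{two} holds.

\medskip
{\it Step 2. Successive conditioning.} List the remaining events as
$B_1,B_2,\dots$ so that $\ord w$ is non-increasing. By Corollary 1,
$$
-1\le\ord w-\min(\ord u,\ord v)<V.
$$
By \eqref{slice}, each value of $\ord w$ occurs $O(VN^{2-1/s})$ times. So there is
an integer $M\asymp V^2N^{2-1/s}$ such that $\ord w$ drops by at least $V$ in any
$M$ steps.

Let $\Omega_j$ be the event that none of $B_1,\dots,B_j$ occurs, with
$\Omega_j=\TT$ for $j\le0$. Put $Z_j=\PP(\Omega_j)$. If $w$ is the number attached
to $B_j$, then $\Omega_{j-M}\in\cF_a$ with $a=\ord w+V$. As $x$ runs over a coset
of $p_1^{-a}\ZZ$, the point $wx$ runs uniformly over a coset of $p_1^{-V}\ZZ$.
Hence
$$
\PP(B_j\cap\Omega_{j-M})=\PP(B_j)Z_{j-M}+O(p_1^{-V}).
$$
By \eqref{two} and the bound $\PP(B_i)\le2\delta$, replacing $j-M$ by $j-1$ changes
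each side by $O(M\delta^2)$. Therefore
$$
Z_j=(1-\PP(B_j))Z_{j-1}+O(M\delta^2).
$$
There are at most $N^2$ steps, and $N^2M\delta^2\ll V^2N^{-1/s}\to0$. So the
probability that no $B_j$ occurs is $\prod(1-\PP(B_j))+o(1)$. By \eqref{total} it
tends to $e^{-\theta t}$. Theorem 3 is proved. \qed

\end{document}
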